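\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

\title[The length of a random lemniscate]{Convergence and large deviations for the length of a random lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lemniscate of a polynomial $p$ is the curve $\{|p|=1\}$. For Kac polynomials of degree $n$ with complex Gaussian coefficients, Lundberg and Ramachandran proved that its mean length converges, and they asked about large deviations. We show that the length itself converges almost surely, for all nondegenerate i.i.d.\ coefficients with finite logarithmic moments, and we determine when its moments converge. For a class of densities that includes the Gaussian, we find the upper tail on every scale. The length exceeds $L$ with probability $\exp\{-(1+o(1))n^2J(L/n)\}$, where $J(x)=x^2/2$ for $x\le1$ and $J(x)=\frac12+\log x$ for $x\ge1$. We also compute the rate function for monic polynomials. It becomes infinite exactly at the Erd\H{o}s--Herzog--Piranian length $2n$.
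\end{abstract}

\maketitle

\section{Introduction}

The level curve $\{z\in\C:|p(z)|=1\}$ of a polynomial $p$ is called its lemniscate. We study the length of this curve when the coefficients of $p$ are random. We identify its limit as the degree grows, and we compute how unlikely it is to be large.

\subsection{The extremal problem}
Erd\H{o}s, Herzog, and Piranian \cite{EHP} conjectured that $z^n-1$ has the longest lemniscate among monic polynomials of degree $n$. That lemniscate has length $2n+O(1)$. Fryntov and Nazarov \cite{FN} proved the upper bound $2n+o(n)$, Tao \cite{Tao} proved the conjecture for large $n$, and a recent preprint of Zhang \cite{Zhang} treats all degrees.

\subsection{Convergence of the length}
Let $a_0,a_1,\dots$ be i.i.d.\ complex random variables, and put
\[
p_n(z)=\sum_{k=0}^n a_kz^k,\qquad \Lambda_n=\{z\in\C:|p_n(z)|=1\}.
\]
We write $|\Lambda_n|$ for the length, and set it equal to $0$ if $p_n$ is constant. The main theorem of Lundberg and Ramachandran \cite{LR} says that for standard complex Gaussian coefficients, $\E|\Lambda_n|$ tends to an explicit constant, approximately $8.3882$. Their proof uses the Gaussian Kac--Rice formula. Later work on random lemniscates has concerned topology and inradius (see, e.g., \cite{EHL,KLR,GRS}), and we know of no improvement of their theorem.

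Let $p_\infty(z)=\sum_{k\ge0}a_kz^k$ in the unit disk $\D$, and let $\Lambda_\infty=\{z\in\D:|p_\infty(z)|=1\}$.

\begin{thm}\label{thm:conv}
Suppose that $a_0$ is not almost surely constant and that $\E(\log^+|a_0|)^q<\infty$ for every $q>0$. Then $|\Lambda_\infty|$ has finite moments of all orders, and
\[
|\Lambda_n|\longrightarrow|\Lambda_\infty|\quad\text{almost surely.}
\]
If $\P\{a_0=0\}=0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\E|a_0|^{-\alpha}<\infty$ for some $\alpha>0$;
\item[(ii)] $\E|\Lambda_n|<\infty$ for some $n\ge1$;
\item[(iii)] $|\Lambda_n|\to|\Lambda_\infty|$ in $L^q$ for every $q<\infty$.
\end{enumerate}
Statement {\rm(iii)} also holds whenever the nonzero values of $a_0$ are bounded away from $0$.
\end{thm}

In particular, the constant of \cite{LR} is $\E|\Lambda_\infty|$. All moments of the length converge for real or complex Gaussian, $\pm1$, $\{0,1\}$, and Cauchy coefficients.

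\subsection{The probability of a long lemniscate}
Markov's inequality gives $\P\{|\Lambda_n|\ge L\}=O(1/L)$. The authors of \cite{LR} recorded this bound and proposed studying the large deviations. Our main result answers their question on every scale, under the following hypothesis, which the complex Gaussian satisfies.

\smallskip
\noindent{\bf (H)} \emph{The variable $a_0$ has a bounded density on $\C$, this density is bounded below by a positive constant on $\D$, and $\E\exp(|a_0|^\alpha)<\infty$ for some $\alpha>0$.}

\begin{thm}\label{thm:ld}
Assume {\rm(H)}. As $\min(n,L)\to\infty$,
\[
\log\P\{|\Lambda_n|\ge L\}=-(1+o(1))\,n^2J(L/n),\qquad
J(x)=\begin{cases}x^2/2,&0\le x\le1,\\ \frac12+\log x,&x\ge1.\end{cases}
\]
\end{thm}

No relation between $n$ and $L$ is assumed.

\begin{cor}
Assume {\rm(H)}. The probability that $\Lambda_n$ is at least as long as the lemniscate of $z^n-1$ is $(2\sqrt e+o(1))^{-n^2}$. Moreover, $\log\P\{|\Lambda_\infty|\ge L\}\sim-L^2/2$ as $L\to\infty$.
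\end{cor}

\begin{proof}
The first claim is the case $L=2n+O(1)$. For the second, Theorem \ref{thm:conv} gives
\[
\limsup_n\P\{|\Lambda_n|\ge L\}\le\P\{|\Lambda_\infty|\ge L\}\le\liminf_n\P\{|\Lambda_n|\ge L-1\}.
\]
Now apply Theorem \ref{thm:ld}.
\end{proof}

\subsection{Monic polynomials}
The extremal problem concerns monic polynomials, so it is natural to fix $a_n=1$. This changes the rate function beyond $x=1$.

\begin{thm}\label{thm:monic}
Assume {\rm(H)}, and let $\Lambda_n^{\rm mon}$ be the lemniscate of $z^n+\sum_{k<n}a_kz^k$. For every $x>0$,
\[
\lim_{n\to\infty}\frac1{n^2}\log\P\{|\Lambda^{\rm mon}_n|\ge xn\}=-J_*(x),\qquad
J_*(x)=\begin{cases}x^2/2,&x\le1,\\ \frac12+\log\frac1{2-x},&1\le x<2,\\ \infty,&x\ge2.\end{cases}
\]
\end{thm}

\subsection{Remarks}
The length formula \eqref{eq:stokes} below is a localized form of an identity of Fryntov and Nazarov \cite{FN}. The averaging that produces the factor $1/\pi$ in Lemma \ref{lem:limit} is also their idea, and Tao \cite{Tao} gave a local quantitative version of it for polynomials.

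Large deviations at speed $n^2$ for the \emph{zeros} of Kac polynomials are due to Zeitouni and Zelditch \cite{ZZ}, and to Butez and Zeitouni \cite{BZ} for general densities. The same logarithmic energy appears here. Those results do not see the range $L=o(n)$, and the length is not determined by the distribution of the zeros. Evaluating a random function at many points at once, and forcing one of its terms to dominate, are familiar devices from hole and overcrowding estimates; see \cite{Kr,BNPS}.

We do not claim that the moment hypothesis in Theorem \ref{thm:conv} is optimal. The almost sure convergence uses only $q=100$. The series $p_\infty$ exists as soon as $\E\log^+|a_0|<\infty$, and we have not been able to decide whether this condition suffices.

\subsection{Outline of the paper}
Section \ref{sec:det} contains deterministic length estimates. Theorem \ref{thm:conv} is proved in Section \ref{sec:conv}. The upper bounds in Theorems \ref{thm:ld} and \ref{thm:monic} are proved in Section \ref{sec:upper}, and the matching lower bounds in Section \ref{sec:lower}.

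\section{Length estimates for holomorphic functions}\label{sec:det}

We write $A(S)$ for area, and $tD$ for the concentric dilate of a disk $D$. For a nonconstant holomorphic function $g$, let $\Lambda(g)=\{|g|=1\}$ and $U(g)=\{|g|<1\}$, and let $U_n=U(p_n)$. The positive constants $C,c$ may change from line to line and may depend on the law of $a_0$.

\subsection{Subharmonic functions}
We use three standard facts.
\begin{enumerate}
\item[(F1)] $\int_S|z-\zeta|^{-1}dA(z)\le2\sqrt{\pi A(S)}$ for every measurable $S$ and every $\zeta$.
\item[(F2)] (P\'olya's inequality; see \cite[Theorems 3.3.4 and 5.3.5]{Ran}.) If $v(z)=\int\log|z-w|\,d\mu(w)$ for a compactly supported probability measure $\mu$, then $A\{v\le t\}\le\pi e^{2t}$. In particular, $A\{|P|\le s^j\}\le\pi s^2$ for a monic polynomial $P$ of degree $j\ge1$.
\item[(F3)] (\cite[Theorems 3.2.12 and 3.2.13]{Hor}.) A sequence of subharmonic functions on a domain that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. If $u_j\to u$ in $L^1_{\rm loc}$, then $\nabla u_j\to\nabla u$ in $L^1_{\rm loc}$, and $\limsup_j\sup_K(u_j-\phi)\le\sup_K(u-\phi)$ for compact $K$ and continuous $\phi$.
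\end{enumerate}

\begin{lemma}\label{lem:sub}
Let $D$ be a disk of radius $\rho$, let $v$ be subharmonic on $5D$, and let $N>0$. Suppose either that $\int_{3D}|v|\,dA\le N\rho^2$, or that $v\le N$ on $5D$ and $\sup_Dv\ge-N$. Then for measurable $S\subset2D$,
\[
\int_S|\nabla v|\,dA\le CN\sqrt{A(S)},\qquad \int_{2D}e^{-cv/N}dA\le C\rho^2 .
\]
\end{lemma}

\begin{proof}
Scale so that $\rho=1$. In the second case choose $z_1\in D$ with $v(z_1)\ge-2N$. The disk of radius $4$ about $z_1$ contains $3D$, and the mean of $N-v\ge0$ over it is at most $3N$. So in both cases $\int_{3D}|v|\le CN$.

Let $\mu$ be the restriction of $\Delta v/2\pi$ to $\frac52D$. Testing against a cutoff shows that $\mu(\C)\le CN$. The function $h=v-\int\log|z-\zeta|\,d\mu(\zeta)$ is harmonic in $\frac52D$, with $L^1$ norm at most $CN$ there. Hence $|h|+|\nabla h|\le CN$ on $2D$. The first estimate now follows from (F1). For the second, choose $c$ so that $m=c\mu(\C)/N\le1$. By Jensen's inequality, $e^{-c(v-h)/N}$ is at most an average of functions $|z-\zeta|^{-m}$.
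\end{proof}

\subsection{Length and the divergence theorem}
Let $g$ be nonconstant and holomorphic on a domain $\Omega$. Put $\nu=g'/|g'|$ and $\psi=g''/g'$, so that $\partial\nu=\psi\nu/2$ and $\partial\bar\nu=-\psi\bar\nu/2$. Along $\Lambda(g)$, the vector field $g\bar\nu$ is the outward unit normal of $U(g)$. Its divergence is $2\Re\partial(g\bar\nu)=2|g'|-\Re(g\bar\nu\psi)$. The field is locally bounded, so the zeros of $g'$ can be excised. For $0\le\chi\in C_c^\infty(\Omega)$ we obtain
\begin{align}
\int_{\Lambda(g)}\chi\,ds&=\int_{U(g)}\Big[\chi\big(2|g'|-\Re(g\bar\nu\psi)\big)+2\Re(g\bar\nu\,\partial\chi)\Big]dA\label{eq:stokes}\\
&\le\int_{U(g)}\Big[\chi\big(2|g'|+|\psi|\big)+|\nabla\chi|\Big]dA.\label{eq:stokes2}
\end{align}
Note that $|\psi|=|\nabla\log|g'||$. We record three consequences.

First, suppose that $g_j\to g$ locally uniformly. The integrands in \eqref{eq:stokes} converge almost everywhere, and they are uniformly integrable by Lemma \ref{lem:sub}. Thus
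\begin{equation}\label{eq:cont}
\int_{\Lambda(g_j)}\chi\,ds\longrightarrow\int_{\Lambda(g)}\chi\,ds.
\end{equation}

Second, let $g$ be a polynomial of degree at most $n$. Then $\int_{U(g)}|g'|^2\le\pi n$, and $\psi$ is a sum of fewer than $n$ terms $(z-\zeta)^{-1}$. By the Cauchy--Schwarz inequality and (F1), with $S=U(g)\cap\{|z|>R\}$,
\begin{equation}\label{eq:global}
|\Lambda(g)|\le Cn\sqrt{A(U(g))},\qquad
|\Lambda(g)\cap\{|z|\ge R+\tau\}|\le Cn\sqrt{A(S)}+CA(S)/\tau .
\end{equation}

Third, $\Delta\log(1+|g|^2)=4|g'|^2/(1+|g|^2)^2$ is nonnegative, and it is at least $|g'|^2$ on $U(g)$. Testing against a cutoff gives
\begin{equation}\label{eq:sph}
\int_{U(g)\cap2D}|g'|^2dA\le C\log\big(1+\sup\nolimits_{3D}|g|^2\big).
\end{equation}
Suppose that $N\ge1$, that $|g|,|g'|\le e^N$ on $5D$, and that $\sup_D|g'|\ge e^{-N}$. Then \eqref{eq:stokes2}, \eqref{eq:sph} and Lemma \ref{lem:sub} yield
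\begin{equation}\label{eq:local}
|\Lambda(g)\cap D|\le CN\sqrt{A(U(g)\cap2D)}.
\end{equation}

\subsection{Long level curves}
For a subharmonic function $u$, define
\[
\ell(u)=\frac1\pi\int_{\{u<0\}}|\nabla u|\,dA.
\]

\begin{lemma}\label{lem:limit}
Let $g_j$ be holomorphic on $\Omega$ and let $\lambda_j\to\infty$. Suppose that $\lambda_j^{-1}\log^+|g_j|$ is locally uniformly bounded, and that $\lambda_j^{-1}\log|g_j'|$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Then for every compact $K\subset\Omega$,
\[
\limsup_j\lambda_j^{-1}|\Lambda(g_j)\cap K|\le\ell(u).
\]
\end{lemma}

\begin{proof}
Take a cutoff $0\le\chi\le1$ equal to $1$ on $K$, and let $S_j=U(g_j)\cap\supp\chi$. By \eqref{eq:sph}, $\int_{S_j}|g_j'|^2=O(\lambda_j)$. By (F3), $\psi_j/\lambda_j\to\Psi:=2\partial u$ in $L^1_{\rm loc}$, and $|\Psi|=|\nabla u|$. Writing $t^-=\max(-t,0)$, we get from \eqref{eq:stokes}
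\[
\lambda_j^{-1}|\Lambda(g_j)\cap K|\le\int_{S_j}\big(\Re(g_j\bar\nu_j\Psi)\big)^-dA+o(1).
\]
The integrand is at most $|\Psi|$, which vanishes almost everywhere on $\{u=0\}$. On $\{u>0\}\cap\supp\chi$ we have $|g_j'|\ge\lambda_j$ off a set of area $o(1)$. Hence $A(S_j\cap\{u>0\})\to0$, and this set contributes $o(1)$.

The open set $\{u<0\}$ can be exhausted, up to a null set, by disjoint closed disks. So it suffices to show that such a disk $D$ contributes at most $\frac1\pi\int_D|\Psi|+o(1)$. By (F3), $g_j'\to0$ uniformly on $D$. Thus if $S_j$ meets $D$, then $g_j=c_j+o(1)$ on $D$, for a constant $c_j$ with $|c_j|\le1$.

For an integer $m\ne0$ we have $\partial(\nu_j^m)=\frac m2\psi_j\nu_j^m$ in the sense of distributions. Dividing by $\lambda_j$ shows that $\Psi\nu_j^m\to0$ as distributions. Since $|\nu_j|=1$, approximation gives $\int_D\phi\,\Psi\nu_j^m\,dA\to0$ for every bounded measurable $\phi$. The function $(\cos t)^-$ has an absolutely convergent Fourier series with constant term $1/\pi$. Expanding term by term, we find
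\[
\int_D\big(\Re(c_j\bar\nu_j\Psi)\big)^-dA=\frac{|c_j|}\pi\int_D|\Psi|\,dA+o(1).\qedhere
\]
\end{proof}

\section{General coefficients: proof of Theorem \ref{thm:conv}}\label{sec:conv}

Fix $\beta=1/100$, and let $G_\delta$ be the event that $\log^+|a_k|\le(k+1/\delta)^\beta$ for all $k\ge0$. By the moment hypothesis, $\P(G_\delta^c)=O(\delta^q)$ for every $q$. The main step is to control the length near and outside the unit circle.

\begin{prop}\label{prop:fine}
For all small $\delta>0$, the following holds on $G_\delta$ outside an event of probability at most $\exp(-\delta^{-\beta/2})$. For every $n$ with $\delta^{-2}\le n\le\infty$, the function $p_n$ is nonconstant, and
\[
|\Lambda_n\cap\{|z|\ge1-\delta\}|\le\delta^\beta,\qquad|\Lambda_n\cap\{|z|\le1-\delta\}|\le\delta^{-2}.
\]
\end{prop}

\subsection{Deduction of the theorem}
By the Borel--Cantelli lemma, almost surely the conclusions of Proposition \ref{prop:fine} hold for all small dyadic $\delta$. Apply \eqref{eq:cont} to $p_n\to p_\infty$, with a cutoff equal to $1$ on $\{|z|\le1-\delta\}$. This gives $\limsup_n\big||\Lambda_n|-|\Lambda_\infty|\big|\le2\delta^\beta$, which proves almost sure convergence.

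Taking $\delta^{-2}=L/2$ in the proposition, we obtain for every $q$
\begin{equation}\label{eq:poly}
\P\{|\Lambda_n|>L\}\le C_qL^{-q}
\end{equation}
whenever $1\le L\le2n\le\infty$. In particular $|\Lambda_\infty|$ has all moments. By monotonicity in $L$, and since $q$ is arbitrary, \eqref{eq:poly} extends to $L\le n^3$.

If $a_n\ne0$, then \eqref{eq:global} and (F2) give $|\Lambda_n|\le Cn|a_n|^{-1/n}$. So under (i), for large $n$ and $L>n^3$,
\[
\P\{|\Lambda_n|>L\}\le C(Cn/L)^{\alpha n}\le CL^{-\alpha n/2}.
\]
Each moment of $|\Lambda_n|$ is therefore bounded for large $n$, and (iii) follows by uniform integrability. If the nonzero values of $a_0$ are bounded away from $0$, then $|\Lambda_n|\le Cn$ always, and (iii) follows in the same way.

Clearly (iii) implies (ii). Assume (ii), and let $\eps<1/(n+1)$. If $|a_k|\le\eps$ for all $k\le n$, then $U_n$ contains the disk of radius $R=((n+1)\eps)^{-1/n}$ about $0$, so $|\Lambda_n|\ge2\pi R$. Markov's inequality gives $\P\{|a_0|\le\eps\}^{n+1}=O(\eps^{1/n})$, which implies (i). This proves Theorem \ref{thm:conv}.

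\subsection{The boundary layer: proof of Proposition \ref{prop:fine}}
We use the scales $\tau=2^{-i}\delta$, $i\ge0$, and the annuli
\[
T_\tau^-=\{1-2\tau\le|z|\le1-\tau\},\quad T_\tau^0=\{||z|-1|\le\tau\},\quad T_\tau^+=\{1+\tau\le|z|\le1+2\tau\}.
\]
Let $\mathcal D_\tau$ be the family of disks of radius $\tau/20$ centered at the points of $\frac\tau{20}\mathbb Z^2$ in $\{|z|\le2\}$. The disks $5D$ have bounded overlap. If $D$ meets a set, then $5D$ lies within distance $0.3\tau$ of that set.

For finite $n\ge\delta^{-2}$, let $\tau_n$ be the scale in $(\frac12n^{2\beta-1},n^{2\beta-1}]$. Put $N_n=n^{3\beta/2}$ and $p_n^*(w)=w^np_n(1/w)$. Set $\tau_\infty=0$. We require the following.
\begin{enumerate}
\item[(A)] For every scale $\tau$, every integer $m\in[1/\tau,\lceil\tau^{-2}\rceil]$, and every $D\in\mathcal D_\tau$,
\[
A\big(T^0_{3\tau}\cap\{|p_m|\le2\}\big)\le\tau^{1/10}A(T^0_{3\tau}),\qquad\sup_D|p_m'|\ge2\exp(-\tau^{-2\beta}).
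\]
\item[(B)] For every finite $n\ge\delta^{-2}$ and every $D\in\mathcal D_{\tau_n}$, we have $\sup_D|p_n^*|\ge e^{-N_n}$.
\end{enumerate}
Apply Lemmas \ref{lem:small} and \ref{lem:area} below, with $d=\lceil\tau^{-\beta}\rceil$ for (A) and $d=\lceil n^\beta\rceil$ for (B). They show that (A) or (B) fails with probability at most
\[
C\sum_\tau\tau^{-4}\exp(-c\tau^{-\beta})+C\sum_{n\ge\delta^{-2}}n^2\exp(-cn^\beta)\le\exp(-\delta^{-\beta/2}).
\]
From now on assume (A), (B) and $G_\delta$, and fix $n\in[\delta^{-2},\infty]$.

Consider $D\in\mathcal D_\tau$ in one of two cases. In the first, $\tau\ge\tau_n$ and $D$ meets $\{|z|\le1-\tau\}$. In the second, $\tau=\tau_n$ and $D$ meets $T_\tau^0$. In both cases
\[
|p_n|,|p_n'|\le\exp(\tau^{-3\beta})\quad\text{on }5D.
\]
In the first case this follows from $|a_k|\le\exp(k^\beta+\tau^{-\beta})$ and $|z|\le1-\tau/2$. In the second it follows from the bound $(n+1)^2\exp((2n)^\beta+2n\tau)\le\exp(Cn^{2\beta})$.

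Let $m=\min(n,\lceil\tau^{-2}\rceil)$, so that $m\ge1/\tau$. In the second case $m=n$. In the first, $|p_n-p_m|+|p_n'-p_m'|\le e^{-1/(4\tau)}$ on $5D$. So (A) and \eqref{eq:local} give
\[
|\Lambda_n\cap D|\le C\tau^{-3\beta}\sqrt{A(2D\cap\{|p_m|\le2\})}.
\]
Summing with $\tau=\delta$ bounds the length in $\{|z|\le1-\delta\}$ by $C\delta^{-1-3\beta}\le\delta^{-2}$.

Each annulus $T_\tau^-$ with $\tau\ge\tau_n$, and the annulus $T^0_{\tau}$ with $\tau=\tau_n$, meets $O(1/\tau)$ disks. By the Cauchy--Schwarz inequality and (A), it carries length at most
\[
C\tau^{-3\beta}\,\tau^{-1/2}\,\tau^{11/20}=C\tau^{2\beta}.
\]
Hence the length in $\{1-\delta\le|z|\le1+\tau_n\}$ is at most $C\delta^{2\beta}$.

It remains to treat the exterior, for finite $n$. Write $\tau=\tau_n$, $N=N_n$ and $S=U_n\cap\{|z|>1+\tau/2\}$. For $z\in S$, the point $w=1/z$ satisfies $|w|\le1-\tau/3$ and $|p_n^*(w)|\le|w|^n$. On $\D$ we have $|p_n^*|\le e^N$. By (B) and the second estimate of Lemma \ref{lem:sub}, summed over disks,
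\[
A(S)=\int_{1/S}|w|^{-4}dA\le(1-\tau/3)^{cn/N-4}\int_{|w|\le1-\tau/3}|p_n^*|^{-c/N}dA\le C\exp(-cn^{\beta/2}).
\]
By \eqref{eq:global}, the length in $\{|z|\ge1+\tau\}$ is at most $1/n\le\delta^2$. The proposition follows. \qed

\medskip
For the two lemmas, fix $r_0>0$ and $\theta<1$ such that $\P\{|a_0-w|\le r_0\}\le\theta$ for all $w\in\C$.

\begin{lemma}\label{lem:small}
Let $g$ be $p_m'$ or $p_m^*$, let $1\le d\le m$, and let $D$ be a disk of radius $\rho\le1$ centered in $\{|z|\le2\}$. Then $\P\{\sup_D|g|\le r_0(\rho/3)^d\}\le\theta^d$.
\end{lemma}

\begin{proof}
Condition on all coefficients of $g$ except those of $1,z,\dots,z^{d-1}$. Put $\eps=r_0(\rho/3)^d$. Two outcomes in the event differ by a polynomial of degree less than $d$ that is bounded by $2\eps$ on $D$. By Cauchy's estimates at the center of $D$, its coefficients in powers of $z$ are at most $2\eps\sum_{j<d}(3/\rho)^j\le r_0$. So each of $d$ independent variables $a_k$ is confined to a fixed disk of radius $r_0$.
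\end{proof}

\begin{lemma}\label{lem:area}
Let $\tau$ be small, let $1/\tau\le m<\infty$, and let $T=T^0_{3\tau}$. Then
\[
\P\big\{A(T\cap\{|p_m|\le2\})>\tau^{1/10}A(T)\big\}\le C\exp(-\tfrac12\tau^{-1/10}).
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor\tau^{-1/5}\rfloor$ and $\omega=e^{2\pi i/k}$, and fix $z\in T$. Then $p_m(z\omega^l)=\sum_{b=0}^{k-1}\omega^{lb}Y_b$, where the sums $Y_b=\sum_{j\le m,\ j\equiv b\ (k)}a_jz^j$ are independent.

We use the Kolmogorov--Rogozin inequality \cite{Rog}: if each of $M$ independent real variables gives probability at most $\theta'<1$ to every interval of length $r$, then their sum gives probability at most $C((1-\theta')M)^{-1/2}$ to every such interval. Each $Y_b$ has at least $c/(k\tau)$ terms with $|z|^j\ge e^{-4}$. For each such term, the real part or the imaginary part satisfies this hypothesis with $r=e^{-4}r_0$ and $\theta'=(1+\theta)/2$. The same part works for at least half of these terms. Hence
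\[
\sup_w\P\{|Y_b-w|\le2k\}\le\kappa:=Ck\sqrt{k\tau}.
\]

Let $I\subset\{0,\dots,k-1\}$ be nonempty, and let $F=(\omega^{lb})_{l\in I,\,0\le b<k}$, so that $FF^*=k\,{\rm Id}$. Let $F_0$ be an $|I|\times|I|$ submatrix of $F$ whose determinant has maximal modulus. By Cramer's rule, the entries of $F_0^{-1}F$ have modulus at most $1$. The same is then true of $F_0^{-1}=k^{-1}(F_0^{-1}F)F^*$.

If $|p_m(z\omega^l)|\le2$ for all $l\in I$, then every entry of $F_0^{-1}FY$ has modulus at most $2k$. Given the $Y_b$ outside the columns of $F_0$, this confines each of the other $|I|$ variables to a disk of radius $2k$. So this event has probability at most $\kappa^{|I|}$.

Let $X(z)$ be the number of $l$ with $|p_m(z\omega^l)|\le2$. Summing over $I$ gives
\[
\E e^{X(z)}\le(1+(e-1)\kappa)^k\le\exp(Ck^{5/2}\tau^{1/2})\le C.
\]
The mean of $X$ over $T$ is $kA(T\cap\{|p_m|\le2\})/A(T)$. The inequalities of Jensen and Markov complete the proof.
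\end{proof}

\section{Long lemniscates: the upper bounds}\label{sec:upper}

Assume (H), and let $B$ be an upper bound for the density. We treat Theorems \ref{thm:ld} and \ref{thm:monic} together, with $a_n=1$ in the monic model. It suffices to consider sequences of pairs $(n,L)$ with $\min(n,L)\to\infty$ and $L/n\to x\in[0,\infty]$. In the monic model we may assume $0<x<2$, since the case $x\ge2$ follows by monotonicity.

\subsection{Joint values of the polynomial}
Let $V=\prod_{i<j}(z_i-z_j)$, where $z_1,\dots,z_k$ are distinct and nonzero. Let $g$ be $p_n$ or $p_n'$, and let $s\ge0$ satisfy $s+k\le n-1$. Condition on all coefficients of $g$ except those of $z^s,\dots,z^{s+k-1}$. A change of variables shows that $(g(z_1),\dots,g(z_k))$ has density at most
\begin{equation}\label{eq:dens}
B^k|V|^{-2}\prod_i|z_i|^{-2s}.
\end{equation}

\begin{lemma}\label{lem:far}
If $k\ge1$, $s\ge2$, $s+k\le n-1$, $R\ge1$ and $r>0$, then
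\[
\P\big\{A(U_n\cap\{|z|>R\})\ge\pi r^2\big\}\le(\pi^2B)^k(2/r)^{k(k+1)}R^{-2k(s-1)}.
\]
\end{lemma}

\begin{proof}
Let $S=U_n\cap\{|z|>R\}$. By \eqref{eq:dens} and Fubini's theorem,
\[
\E\int_{S^k}|V|^2dA^k\le(\pi^2B)^kR^{-2k(s-1)}.
\]
If $A(S)\ge\pi r^2$, then (F2) gives $\int_S|P|^2dA\ge(r/2)^{2j+2}$ for every monic $P$ of degree $j$. Integrating one variable at a time, we get $\int_{S^k}|V|^2\ge(r/2)^{k(k+1)}$. Now apply Markov's inequality.
\end{proof}

This settles the case $x=\infty$. Indeed, by \eqref{eq:global}, $|\Lambda_n|\ge L$ forces $A(U_n\cap\{|z|>1\})\ge\pi(cL/n)^2$. With $R=1$, $s=2$ and $k=n-3$, the lemma gives
\[
\log\P\{|\Lambda_n|\ge L\}\le-(1-o(1))n^2\log(L/n).
\]

For the remaining cases we use the notation
\[
(\Omega,\lambda,y,I)=\begin{cases}(\D,\ L,\ 1,\ \tfrac12),&x=0,\\ (\C,\ n,\ x,\ J(x)),&0<x<\infty,\end{cases}
\]
with $J_*$ in place of $J$ in the monic model. Thus $L/\lambda\to y$, and the goal is
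\[
\P\{|\Lambda_n|\ge L\}\le e^{-(I-o(1))\lambda^2}.
\]
We call an event \emph{negligible} if its probability satisfies this bound. Let $G$ be the event that $|a_k|\le(k+L)^{3/\alpha}$ for all $k$. By (H), $\P(G^c)\le Ce^{-L^3}$, so $G^c$ is negligible.

\subsection{Restriction to a compact set}

\begin{prop}\label{prop:tight}
For every $\eps>0$ there is a compact $K\subset\Omega$ such that the event $|\Lambda_n\setminus K|>\eps\lambda$ is negligible.
\end{prop}

\begin{proof}
If $x>0$, apply Lemma \ref{lem:far} with $k=s=\lfloor(n-1)/2\rfloor$, $r=c\eps$ and $R$ large. Then apply \eqref{eq:global} with $\tau=1$.

Now let $x=0$. Fix a small $\delta_0$ and use the scales $\tau=2^{-i}\delta_0$. We show that, outside a negligible event, the length in $\{|z|\ge1-\delta_0\}$ is at most $C\sqrt{\delta_0}L+o(L)$, with $C$ independent of $\delta_0$.

\smallskip
\emph{Step 1: reduction to $O(\log L)$ annuli.}
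If $n\ge4L^{1000}$, let $\tau_*$ be the scale in $(\frac12L^{-500},L^{-500}]$. Then $G\subset G_{\tau_*}$ for large $L$. By Proposition \ref{prop:fine}, the length in $\{|z|\ge1-\tau_*\}$ is at most $1$ outside a negligible event. What remains are the annuli $T_\tau^-$ with $\tau_*\le\tau<\delta_0$.

If $n<4L^{1000}$, let $\tau_*$ be the scale in $[4L^2/n^2,8L^2/n^2)$. Apply Lemma \ref{lem:far} with $k=\lceil L\rceil$, $s=n-1-k$, $R=1+\delta_0/2$ and $r=(L/n)^2$. The logarithm of the resulting bound is at most $CL^2\log(n/L)-c\delta_0Ln$, which is eventually less than $-L^2$. By \eqref{eq:global}, the length in $\{|z|\ge1+\delta_0\}$ is then $o(L)$ outside a negligible event. What remains are $T^0_{\tau_*}$ and the annuli $T_\tau^\pm$ with $\tau_*\le\tau<\delta_0$.

Let $T$ be one of the remaining annuli, $\tau$ its scale, and $T^*$ its $\tau/2$-neighborhood. Put $h=n\log^+|z|$ and $k=\lceil L/\sqrt\tau\rceil$. In both cases there are $O(\log L)$ annuli and $k\le n-1$. Also, on $G$ we have $|p_n|,|p_n'|\le L^Ce^h$ throughout $T^*$.

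\smallskip
\emph{Step 2: a logarithmic average.}
Let $g$ be $p_n$ or $p_n'$, and fix $z\in T^*$. Put $X_l=e^{-h(z)}g(ze^{2\pi il/k})$ for $0\le l<k$. For these $k$ points, $|V|^2=k^k|z|^{k(k-1)}$. Use \eqref{eq:dens} with $s=0$ if $|z|\le1$, and with $s=n-1-k$ if $|z|>1$. It shows that $(X_l)$ has density at most $B^ke^{Ck^2\tau}$. On $G$ we have $|X_l|\le L^C$, so
\[
\E\Big[\exp\sum_l\big|\log|X_l|\big|\,;\,G\Big]\le L^{Ck}e^{Ck^2\tau}.
\]
Average over $z\in T^*$ and apply the inequalities of Jensen and Markov. On $G$, outside an event of probability $2e^{-L^2}$, the function
\[
W=1+\big|\log|p_n|-h\big|+\big|\log|p_n'|-h\big|
\]
then satisfies
\begin{equation}\label{eq:W}
\frac1\tau\int_{T^*}W\,dA\le C\Big(\log L+k\tau+\frac{L^2}k\Big)\le C(\log L+L\sqrt\tau).
\end{equation}

\smallskip
\emph{Step 3: the length in $T$.}
On $U_n$ we have $|p_n'|\le|\nabla\log|p_n||$. So for $D\in\mathcal D_\tau$ meeting $T$, \eqref{eq:stokes2} gives
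\[
|\Lambda_n\cap D|\le\int_{U_n\cap2D}\big(2|\nabla\log|p_n||+|\nabla\log|p_n'||+C/\tau\big)dA.
\]
If $T=T^\pm_\tau$, then $h$ is harmonic on $T^*$, and we apply Lemma \ref{lem:sub} to $\log|p_n|-h$ and $\log|p_n'|-h$. On $U_n\cap T^*$ we also have $|\nabla h|\le Ch/\tau\le CW/\tau$. Hence $|\Lambda_n\cap D|\le C\tau^{-1}\int_{3D}W$.

If $T=T^0_{\tau_*}$, we apply Lemma \ref{lem:sub} to $\log|p_n|$ and $\log|p_n'|$ instead. This gives the same bound with $W+h$ in place of $W$, and here $h\le3n\tau_*\le CL\sqrt{\tau_*}$.

In every case \eqref{eq:W} gives $|\Lambda_n\cap T|\le C(\log L+L\sqrt\tau)$. The sum over all the annuli is at most $C\log^2L+C\sqrt{\delta_0}L$, as required.
\end{proof}

\subsection{Passage to subharmonic limits}
Call a positive measure $\mu$ \emph{admissible} if it has a smooth density with compact support in $\Omega$, and if its mass is $1$ in the case $\Omega=\C$. Define
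\[
\Phi(u,\mu)=-2\int u\,d\mu+\iint\log|z-w|\,d\mu(z)\,d\mu(w),\qquad\Phi(u)=\sup_{\mu\text{ admissible}}\Phi(u,\mu).
\]

Fix a small $\eps>0$, and take $K$ from Proposition \ref{prop:tight}. If $\sup_{|z|\le1/2}|p_n'|<e^{-b\lambda}$, then $|a_j|\le2^{j-1}e^{-b\lambda}$ for $1\le j\le\lambda/2$. This event is negligible when $b$ is a large constant. So it suffices to estimate $\P\{p_n\in\mathcal B\}$, where $\mathcal B=\mathcal B_{n,L}$ is the set of polynomials $p$ in our model that obey the coefficient bounds of $G$ and satisfy
\[
\sup_{|z|\le1/2}|p'|\ge e^{-b\lambda},\qquad|\Lambda(p)\cap K|\ge L-\eps\lambda.
\]

For $p\in\mathcal B$, put $u_p=\lambda^{-1}\log|p'|$. The coefficient bounds give
\[
\lambda^{-1}\log(|p|+|p'|)\le\log^+|z|+o(1)
\]
locally uniformly in $\Omega$. By (F3), the functions $u_p$ form a relatively compact family in $L^1_{\rm loc}(\Omega)$. Let $\mathcal K$ be the compact set of their subsequential limits as $(n,L)$ runs through our sequence.

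Every $u\in\mathcal K$ is subharmonic and satisfies $u\le\log^+|z|$. By Lemma \ref{lem:limit}, $\ell(u)\ge y-\eps$. In the monic model, Jensen's formula shows that the mean of $u_p$ over $|z|=R$ is at least $\frac{n-1}n\log R$. Together with the upper bound, this forces $u=\log|z|$ for $|z|>1$. Lemma \ref{lem:energy} below now shows that $\Phi(u)\ge I_\eps$ on $\mathcal K$, where $I_\eps\to I$ as $\eps\to0$.

Fix $u\in\mathcal K$. Choose an admissible $\mu$, of mass $M$, with $\Phi(u,\mu)\ge I_\eps-\eps$. Choose a continuous $\phi>u$ on $\supp\mu$ with $\int\phi\,d\mu\le\int u\,d\mu+\eps$. By (F3), $u$ has a neighborhood $\mathcal N$ in the space of subharmonic functions whose members are all less than $\phi$ on $\supp\mu$.

Let $k=\lfloor M\lambda\rfloor-1$, which is eventually at most $n-1$. For distinct nonzero points $z_1,\dots,z_k\in\supp\mu$, \eqref{eq:dens} with $s=0$ gives
\[
\log\P\{u_{p_n}\in\mathcal N\}\le k\log(\pi B)+2\lambda\sum_i\phi(z_i)-\sum_{i\ne j}\log|z_i-z_j|.
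\]
Averaging over independent points $z_i$ with law $\mu/M$, we obtain
\[
\log\P\{u_{p_n}\in\mathcal N\}\le-\lambda^2(I_\eps-3\eps)+O(\lambda).
\]
Finitely many such neighborhoods cover $\mathcal K$. By compactness, they eventually contain $u_p$ for every $p\in\mathcal B_{n,L}$. A union bound, followed by $\eps\to0$, proves the upper bounds in Theorems \ref{thm:ld} and \ref{thm:monic}.

\subsection{The energy inequality}

\begin{lemma}\label{lem:energy}
Let $u$ be subharmonic on $\Omega$, with $u\le\log^+|z|$ and $\ell(u)\ge y>0$.
\begin{enumerate}
\item[(a)] If $\Omega=\D$, then $\Phi(u)\ge y^2/2$.
\item[(b)] If $\Omega=\C$, then $\Phi(u)\ge J(y)$.
\item[(c)] If $\Omega=\C$, $u=\log|z|$ for $|z|>1$, and $y<2$, then $\Phi(u)\ge J_*(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $v$ be smooth and subharmonic on $\C$, with $v=M\log|z|-\gamma$ for large $|z|$ and $A\{v\le0\}=\pi\rho^2>0$. Put $\mu=\Delta v\,dA/2\pi$ and $\mathcal E(v)=\frac1{2\pi}\int_{\{v<0\}}|\nabla v|^2dA$. We claim that
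\begin{equation}\label{eq:energy}
\Phi(v,\mu)=M\gamma-\int v\,d\mu\ \ge\ \mathcal E(v)+M^2\log\rho\ \ge\ \frac{\ell(v)^2}{2\rho^2}+M^2\log\rho.
\end{equation}
The equality holds because $v=\int\log|z-w|\,d\mu(w)-\gamma$. The last step is the Cauchy--Schwarz inequality.

For the middle step, take $R$ large and put $H=M\log R-\gamma$. Green's formula gives
\[
\frac1{2\pi}\int_{|z|<R}|\nabla v|^2=MH-\int v\,d\mu.
\]
The function $H-v^+$ is nonnegative on $\{|z|\le R\}$, vanishes on the boundary, and equals $H$ on a set of area $\pi\rho^2$. Symmetric decreasing rearrangement does not increase the Dirichlet integral \cite[Lemma 7.17]{LL}. Comparing with the annulus $\rho<|z|<R$, we get
\[
\frac1{2\pi}\int_{|z|<R}|\nabla v^+|^2\ge\frac{H^2}{\log(R/\rho)}\ge2MH-M^2\log(R/\rho).
\]
Subtracting this from Green's formula proves \eqref{eq:energy}.

In each case below we obtain $v$ by convolving a subharmonic function with a smooth radial kernel of radius $\eta\to0$. This can only increase the function. We will have $v\to u$ in $L^1_{\rm loc}(\Omega)$, so (F3) and Fatou's lemma give $\liminf\ell(v)\ge\ell(u)\ge y$.

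\smallskip
(a) Mollify the function equal to $\max(u-M^{-2},M\log|z|)$ in $\D$ and to $M\log|z|$ outside $\D$. This function equals $M\log|z|$ near the unit circle. So for $\eta$ small in terms of $M$, the measure $\mu$ is admissible and $\rho=1$. Since $u\le v+M^{-2}$, \eqref{eq:energy} gives $\Phi(u,\mu)\ge\ell(v)^2/2-2/M$. Let $M\to\infty$.

\smallskip
(b) Mollify $\max(\kappa u,\log|z|-\gamma)$, where $\kappa=1-\gamma^{-2}$, $\eta=1/\gamma$ and $\gamma\to\infty$. Here $M=1$ and $\rho\ge1-\eta$. By \eqref{eq:energy}, $\int v\,d\mu\le\gamma+1$. Since $u\le v/\kappa$,
\[
\Phi(u,\mu)\ge\Phi(v,\mu)-2(\kappa^{-1}-1)(\gamma+1)\ge\frac{\ell(v)^2}{2\rho^2}+\log\rho-o(1).
\]
It remains to note that $\min_{\rho\ge1}\big(y^2/(2\rho^2)+\log\rho\big)=J(y)$.

\smallskip
(c) By (b) we may assume $1\le y<2$. Mollify $u$ itself, so that $M=1$, $\gamma=0$ and $\rho\ge1-\eta$. Then $\Phi(u,\mu)\ge\mathcal E(v)-o(1)$. Put $r=2-y$ and $w(t)=\max(r,e^t)$. The arithmetic--geometric mean inequality gives
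\[
\ell(v)\le\frac1{2\pi}\int_{\{v<0\}}w(v)|\nabla v|^2dA+\frac1{2\pi}\int_{\{v<0\}}\frac{dA}{w(v)}.
\]
The flux of $\nabla v$ through a level curve is at most $2\pi$. So by the coarea formula, the first term is at most
\[
r\mathcal E(v)+\int_{\log r}^0(e^t-r)\,dt=r\mathcal E(v)+1-r+r\log r.
\]
By (F2), the second term is at most its value for $v=\log|z|$, which is $1-r/2$. Since $\liminf\ell(v)\ge2-r$, we conclude that $\liminf\mathcal E(v)\ge\frac12-\log r=J_*(y)$.
\end{proof}

\section{Long lemniscates: the lower bounds}\label{sec:lower}

We force $p_n$ to differ from a unimodular constant by a small function whose logarithmic modulus is close to the cone $N(|z|/\rho-1)$.

\subsection{A sufficient condition}
Let $1\le N\le n$ and $\rho>0$, with $\rho<1$ if $N<n$. For $0\le k<N$ put
\[
\sigma=\min(1,\rho^N),\qquad b_k=\inf_{0<s\le1}e^{N(s-1)}s^{-k}=e^{k-N}(N/k)^k,\qquad\eps_k=\frac{\sigma b_k}{8N\rho^k},
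\]
where $b_0=e^{-N}$. Consider the conditions
\begin{equation}\label{eq:cert}
\begin{gathered}
1-\eps_0\le|a_0|\le1,\qquad|a_k|\le\eps_k\quad(0<k<N),\\
\sigma/2\le|a_N|\rho^N\le\sigma,\qquad\sum_{N<k\le n}|a_k|\rho^k\le\sigma/8.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:cert}
Conditions \eqref{eq:cert} imply $|\Lambda_n|\ge\rho(N-4)$. If $N=n$ and $\rho<1$, they imply $|\Lambda_n|\ge\rho(n-4)+2n(1-\rho)$.
\end{lemma}

\begin{proof}
Let $w=a_0/|a_0|$ and $P=p_n-w$, and let $Z(r)$ be the number of zeros of $P$ in $|z|<r$. Suppose that $0<|P|<2$ on the circle $|z|=r$. Along this circle, $P/w$ visits the positive and negative real axes alternately, at least $Z(r)$ times each. At these visits $|p_n|>1$ and $|p_n|<1$ respectively. So the circle meets $\Lambda_n$ at least $2Z(r)$ times. Since $z\mapsto|z|$ is $1$-Lipschitz,
\[
|\Lambda_n|\ge2\int_0^RZ(r)\,dr\quad\text{whenever }|P|<2\text{ on }|z|\le R.
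\]
By \eqref{eq:cert}, $|P|\le\frac54\sigma e^{N(s-1)}<2$ on $|z|=\rho s$ for $0<s\le1$, and $|P|\ge\sigma/4$ on $|z|=\rho$. Let $m(r)$ be the mean of $\log|P|$ over $|z|=r$. Jensen's formula gives
\[
2\int_0^\rho Z(r)\,dr=2\int_0^\rho\big(m(\rho)-m(r)\big)dr\ge2\rho\int_0^1\big(N(1-s)-\log5\big)ds\ge\rho(N-4).
\]
If $N=n$ and $\rho<1$, then $|P-a_nz^n|\le|z|^n/8$ for $\rho\le|z|\le1$. So $|P|<2$ there, and $Z(r)=n$ for $\rho\le r\le1$. This gives the second claim.
\end{proof}

\subsection{The probability of the condition}
The conditions on $a_0,\dots,a_N$ confine these variables to subsets of $\overline\D$, where the density is bounded below. We have
\[
2\sum_{k<N}\log b_k=-\frac{N^2}2+O(N),\qquad2\sum_{k\le N}\log(\sigma\rho^{-k})=-N(N+1)|\log\rho|.
\]
The last condition in \eqref{eq:cert} is empty if $N=n$. Otherwise its probability is at least $\P\{\sum_{j\ge1}|a_j|\rho^j\le1/16\}$. This is positive, because the series converges almost surely and $0$ lies in the support of $a_0$. So \eqref{eq:cert} holds with probability at least
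\begin{equation}\label{eq:cost}
\exp\Big\{-(1+o(1))N^2\big(\tfrac12+|\log\rho|\big)\Big\}
\end{equation}
as $N\to\infty$, provided that $\rho$ is fixed when $N<n$.

\smallskip
\emph{Completion of the proof of Theorem \ref{thm:ld}.}
Fix a small $\eps>0$. If $L\le(1-\eps)(n-5)$, take $\rho=1-\eps$ and $N=\lceil L/\rho\rceil+4$. Otherwise take $N=n$ and $\rho=L/(n-4)$. In both cases Lemma \ref{lem:cert} gives $|\Lambda_n|\ge L$, and \eqref{eq:cost} is at least
\[
\exp\{-(1+O(\eps)+o(1))n^2J(L/n)\}.
\]
Let $\eps\to0$. \qed

\smallskip
\emph{Completion of the proof of Theorem \ref{thm:monic}.}
If $x<1$, take $\rho=1-\eps>x$ and $N=\lceil xn/\rho\rceil+4$. The leading term contributes $\rho^n$ to the last sum in \eqref{eq:cert}. This is at most $\sigma/16$ for large $n$, so \eqref{eq:cost} still holds.

If $1\le x<2$, take $N=n$ and $\rho=2-x-\eps$. Then $a_n=1$ satisfies the condition on $a_N$, and Lemma \ref{lem:cert} gives length at least $(x+\eps)n-4$.

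In both cases the length is eventually at least $xn$. Letting $\eps\to0$ in \eqref{eq:cost} gives the rate $J_*(x)$. \qed

\end{document}
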